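# The identification capacity of channels with noisy feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1995 Ahlswede and Zhang gave lower and upper bounds on the identification capacity of a discrete memoryless channel with noisy feedback, and left the gap open. We determine this capacity for every finite channel, for both randomized and deterministic encoders, and prove the strong converse. We also obtain the identification capacity with causal state information and with correlated sources. The proof combines the converse argument of Choudhuri, Kim and Mitra for causal state communication with a new covering theorem for channel output distributions.

## 1. Problem and results

All alphabets are finite and logarithms are natural.

A channel with noisy feedback is a stochastic matrix $W(y,z|x)$, used memorylessly. At time $i$ the sender chooses $X_i$, the receiver observes $Y_i$, and the sender observes $Z_i$. A *strategy* is a sequence of kernels $f_i(x_i|x^{i-1},z^{i-1})$. It is *deterministic* if every kernel is a point mass.

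An $(n,M,\lambda_1,\lambda_2)$ *identification code* consists of $M$ strategies, with output laws $Q_1,\dots,Q_M$ on $\mathcal Y^n$, and sets $\mathcal D_1,\dots,\mathcal D_M\subseteq\mathcal Y^n$ such that
$$Q_m(\mathcal D_m)\ge1-\lambda_1,\qquad Q_m(\mathcal D_{m'})\le\lambda_2\quad(m\ne m').$$
Let $M_r(n,\lambda_1,\lambda_2)$ be the largest possible $M$, and let $M_d(n,\lambda_1,\lambda_2)$ be the largest with deterministic strategies. Rates are measured by $\frac1n\log\log M$.

Let $C=\max_{p(x)}I(X;Y)$. If $C=0$, all strategies have the same output law and identification is impossible. Define
$$C_r=\max I(U,X;Y),\qquad C_d=\max I(U;Z|X),$$
where both maxima are over laws $p(x)W(y,z|x)p(u|x,z)$ satisfying
$$I(U;Z|X)\le I(U,X;Y).\tag{1}$$
It suffices to take $|\mathcal U|\le|\mathcal Z|+1$.

### Previous results

Without feedback, the randomized capacity is $C$ (Ahlswede and Dueck [1], Han and Verdú [3]). With noiseless feedback and $C>0$, the randomized and deterministic capacities are $\max H(Y)$ and $\max H(Y|X)$ [2]. Mross, Deppe and Jorswieck [7] recently refined these results to second order.

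For noisy feedback and $C>0$, Ahlswede and Zhang [4] showed that $C_r$ and $C_d$ are achievable. Their respective upper bounds are
$$\max_{p(x)}I(X,Z;Y),\qquad \max_{p(x)}\min\{I(X,Z;Y),H(Z|X)\}.\tag{2}$$
The bounds meet when feedback is absent or noiseless, but not in general. To my knowledge the gap has remained open, even for vanishing error probabilities. The 2026 work of Zhao, Boche and Deppe [6], which adds a sensing constraint, also gives lower and upper bounds.

### New results

**Theorem 1.** *If $C>0$, $\lambda_1,\lambda_2>0$ and $\lambda_1+\lambda_2<1$, then*
$$\lim_{n\to\infty}\frac{\log\log M_r(n,\lambda_1,\lambda_2)}n=C_r,\qquad \lim_{n\to\infty}\frac{\log\log M_d(n,\lambda_1,\lambda_2)}n=C_d.$$

The converse is the new part. We include the achievability proof for completeness.

**Corollary 2 (causal state).** *Consider a channel $p(y|x,s)$ with i.i.d. state. If the sender knows the state strictly causally, the identification capacities are those of $W(y,s|x)=p(s)p(y|x,s)$. If the sender knows it causally, they are those of $W(y,s|\sigma)=p(s)p(y|\sigma(s),s)$, whose inputs are the maps $\sigma:\mathcal S\to\mathcal X$.*

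**Corollary 3 (correlated sources).** *Let $(S^n,T^n)$ be i.i.d. The sender knows all of $S^n$ in advance, the receiver knows $T^n$, and they have $n$ uses of an independent channel of capacity $C>0$, without feedback. The randomized and deterministic identification capacities are*
$$C+\max I(U;T)\qquad\text{and}\qquad\max I(U;S),$$
*where the maxima are over Markov chains $U-S-T$ with $I(U;S|T)\le C$. The strong converse holds.*

The lower bounds in Corollary 3 follow from the common randomness theory of Ahlswede and Csiszár [8]. I know of no earlier matching converse. These capacities can jump to zero at $C=0$, so the formulas are consistent with the non-representability result of Boche, Schaefer and Poor [9].

**Example.** Let $Y=X\oplus Z\oplus N$, where $Z\sim\mathrm{Bern}(q)$ and $N\sim\mathrm{Bern}(p)$ are independent noises and $0<p,q<1/2$. Write $h$ for binary entropy and $*$ for binary convolution. Let $\beta$ be the least number in $[0,q]$ with
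$$h(q)-h(\beta)\le\log2-h(\beta*p).$$
Then $C_d$ is the left side and $C_r$ is the right side. Indeed, if $H(Z|U,X)=h(\beta')$ with $\beta'\le q$, Mrs. Gerber's lemma [10] gives $H(Y|U,X)\ge h(\beta'*p)$, so (1) forces $\beta'\ge\beta$. Equality is attained by uniform $X$ and $Z=U\oplus\mathrm{Bern}(\beta)$. For $p=q=1/4$, both capacities are about $0.059$ bits, while both bounds in (2) are about $0.189$ bits.

### Method

Choudhuri, Kim and Mitra [5] asked how well a receiver can estimate a state that the sender learns strictly causally. Their converse uses an auxiliary variable made of the sender's past and the receiver's future. The Csiszár sum identity shows that this variable obeys a constraint of the form (1). A Markov chain shows that it is at least as informative about time $i$ as all the other outputs together.

Their argument therefore limits how well each output can be predicted from the others. An identification converse needs a bound on the number of distinguishable output laws. Theorem 4 converts the first kind of bound into the second.

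## 2. The covering theorem and the converse

Write $\|\cdot\|$ for the $\ell_1$ norm. For a finite nonempty family $\mathcal C$ of laws, put
$$d(Q,\mathcal C)=\min_{c\in\mathcal C}\|Q-c\|,\qquad\chi(\mathcal C)=\log(1+\log|\mathcal C|).$$

Fix a channel $V$ from $\mathcal A$ to $\mathcal Y$. Given a law $P$ on $\mathcal A^n$, let $(A^n,Y^n)$ have law $P(a^n)V^n(y^n|a^n)$, and let $Y_{-i}$ denote all outputs except $Y_i$. A finite-valued variable $K_i$ is *$\varepsilon$-admissible* if it is generated from $(A_i,Y_{-i})$ using independent randomness and
$$I(K_i;A_i|Y^n)\le\varepsilon.$$
Define
$$\Gamma_\varepsilon(P)=\sup\Big[H(Y^n)-\sum_{i=1}^nH(Y_i|Y_{-i},K_i)\Big],\tag{3}$$
where the supremum is over $\varepsilon$-admissible $K_1,\dots,K_n$.

For constant $K_i$, the bracket is the dual total correlation of $Y^n$. Austin [11] used that quantity for approximation in transportation distance. Here we need total variation and the exact exponent.

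**Theorem 4 (covering).** *Fix $V$, $R\ge0$ and $0<\varepsilon\le1$. For all large $n$ there is a family $\mathcal C$ of laws on $\mathcal Y^n$, with $\chi(\mathcal C)\le n(R+5\varepsilon)$, such that $d(PV^n,\mathcal C)\le\varepsilon$ for every $P$ satisfying*
$$\Gamma_\varepsilon(P(\cdot|B))\le nR\quad\text{whenever }B\subseteq\mathcal A^n\text{ and }P(B)\ge e^{-\varepsilon n}.\tag{4}$$

We prove Theorem 4 in Sections 3 and 4. First we deduce the converse.

Let $\mathcal A=\{(x,z):W(z|x)>0\}$, $A_i=(X_i,Z_i)$ and $V(y|x,z)=W(y,z|x)/W(z|x)$. Under any strategy, $(A^n,Y^n)$ has law $P(a^n)V^n(y^n|a^n)$, where
$$P(a^n)=\prod_if_i(x_i|a^{i-1})W(z_i|x_i).$$
Conditioning on an event $\{A^n\in B\}$ leaves the channel $V^n$ unchanged.

The next lemma is the argument of [5], carried out under such a conditioning. Changes of measure of this kind are a standard route to strong converses [12].

**Lemma 5.** *Let $P$ come from a strategy, and let $P'=P(\cdot|B)$ with $P(B)\ge e^{-\varepsilon n}$. Under $P'$, let the $K_i$ be $\varepsilon$-admissible and put*
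$$U_i=(Y_{-i},K_i),\qquad D_i=D(P'_{Z_i|X_i}\|W_{Z|X}\,|\,P'_{X_i}).$$
*Then $U_i-A_i-Y_i$ is a Markov chain, $\sum_iD_i\le\varepsilon n$, and*
$$\sum_iI(U_i;Z_i|X_i,Y_i)\le\sum_iI(X_i;Y_i)+2\varepsilon n.\tag{5}$$

*Proof.* The Markov chain follows from memorylessness. Since $D(P'\|P)\le\varepsilon n$, the chain rule gives
$$\sum_i\big[I(A^{i-1};Z_i|X_i)+D_i\big]\le\varepsilon n.$$
Put $\Pi_i=(A^{i-1},Y_{i+1}^n)$. By the Csiszár sum identity,
$$\begin{aligned}\sum_iI(\Pi_i;Z_i|X_i)&\le\varepsilon n+\sum_iI(Y_{i+1}^n;A_i|A^{i-1})\\&=\varepsilon n+\sum_iI(A^{i-1};Y_i|Y_{i+1}^n)\\&\le\varepsilon n+\sum_iI(\Pi_i,X_i;Y_i).\end{aligned}$$
Subtract $\sum_iI(\Pi_i;Y_i|X_i)$ and use $\Pi_i-A_i-Y_i$. This gives
$$\sum_iI(\Pi_i;Z_i|X_i,Y_i)\le\varepsilon n+\sum_iI(X_i;Y_i).$$
Given $A^{i-1}$, the outputs $Y^{i-1}$ are independent of $(A_i,Y_i^n)$. Hence
$$I(Y_{-i};Z_i|X_i,Y_i)\le I(\Pi_i,Y^{i-1};Z_i|X_i,Y_i)=I(\Pi_i;Z_i|X_i,Y_i).$$
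Finally, $I(K_i;Z_i|X_i,Y^n)\le I(K_i;A_i|Y^n)\le\varepsilon$. ∎

### Proof of the converse in Theorem 1

In the setting of Lemma 5, let $J$ be independent and uniform on $[n]=\{1,\dots,n\}$. Put $(X,Y,Z)=(X_J,Y_J,Z_J)$ and $U=(J,U_J)$. Their law has the form $p(u,x,z)V(y|x,z)$, and
$$\frac1n\sum_iD_i=I(J;Z|X)+D(p_{Z|X}\|W_{Z|X}\,|\,p_X).$$
Adding $\sum_iI(U_i;Y_i|X_i)$ to (5) gives $I(U_J;Z|X,J)\le I(U_J,X;Y|J)+2\varepsilon$. Therefore
$$D(p_{Z|X}\|W_{Z|X}\,|\,p_X)\le\varepsilon,\qquad I(U;Z|X)\le I(U,X;Y)+3\varepsilon.\tag{6}$$

The bracket in (3) is at most $\sum_iI(U_i;Y_i)\le nI(U,X;Y)$. Since $H(Y_i|U_i)\ge H(Y_i|A_i)$, it is also at most $I(A^n;Y^n)\le H(A^n)$. For a deterministic strategy,
$$H(A^n)=\sum_iH(Z_i|X_i,A^{i-1})\le nH(Z|X).$$

Let $R_r(\varepsilon)$ and $R_d(\varepsilon)$ be the suprema of $I(U,X;Y)$ and $\min\{I(U,X;Y),H(Z|X)\}$, respectively, over laws $p(u,x,z)V(y|x,z)$ satisfying (6). We have shown that every strategy satisfies (4) with $R=R_r(\varepsilon)$, and every deterministic strategy satisfies it with $R=R_d(\varepsilon)$.

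The output laws of a code are at pairwise distance at least $2(1-\lambda_1-\lambda_2)$. If $\varepsilon<1-\lambda_1-\lambda_2$, no two are within $\varepsilon$ of the same law. Theorem 4 thus gives, for large $n$,
$$\tfrac1n\log\log M_r\le R_r(\varepsilon)+5\varepsilon,\qquad\tfrac1n\log\log M_d\le R_d(\varepsilon)+5\varepsilon.$$

Apply the support lemma [10] for each $x$, preserving $p(z|x)$, $H(Z|U,X=x)$ and $H(Y|U,X=x)$. This allows $|\mathcal U|\le|\mathcal Z|+1$. By compactness, as $\varepsilon\to0$, $R_r(\varepsilon)$ tends to $C_r$, and $R_d(\varepsilon)$ tends to the maximum of $\min\{I(U,X;Y),H(Z|X)\}$ under (1).

To see that this last maximum is at most $C_d$, take any $U$ satisfying (1). Let $U_\tau$ consist of $U$ and a copy of $Z$ that is independently erased with probability $1-\tau$. Put $f(\tau)=I(U_\tau;Z|X)$ and $g(\tau)=I(U_\tau,X;Y)$. Both are continuous, $g(\tau)\ge g(0)\ge f(0)$, and $f(1)=H(Z|X)$. If $f(1)\le g(1)$, then $C_d\ge H(Z|X)$. Otherwise $f(\tau)=g(\tau)$ for some $\tau$, and $C_d\ge g(0)=I(U,X;Y)$. ∎

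## 3. Tools for the covering theorem

We will split the coordinates into a bounded number of blocks, each nearly a product law when the outputs outside it are given. We cover these conditional laws and then glue the covers together.

**Lemma 6.** *(a) A union of $m$ families, each with $\chi\le c$, has $\chi\le c+\log(1+\log m)$.*

*(b) For $0<\delta\le1$, the mixtures of at most $\ell$ members of $\mathcal C$ all lie within $\delta$ of a single family with $\chi\le\chi(\mathcal C)+\log(2\ell/\delta)$.*

*Proof.* Part (a) is immediate. For (b), put $N=\lceil\ell/\delta\rceil$ and round the weights to multiples of $1/N$, keeping their sum equal to one. The error is at most $\ell/N$, and there are at most $|\mathcal C|^N$ resulting mixtures. ∎

### Gluing

The next lemma builds a cover of a joint law from covers of its two conditional laws. It combines random sampling, as in channel resolvability [3], with Yatracos's minimum distance method [13].

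**Lemma 7.** *Let $\mathcal C_1,\mathcal C_2$ be families of laws on finite sets $\mathcal F,\mathcal G$. Let $u\ge0$ and $0<\delta\le1$. There is a family $\mathcal C$ on $\mathcal F\times\mathcal G$ with*
$$\chi(\mathcal C)\le\chi(\mathcal C_1)+\chi(\mathcal C_2)+u+\log\frac{17(1+\log|\mathcal G|)}{\delta^2}$$
*such that every law $Q$ of a pair $(F,G)$ satisfies $d(Q,\mathcal C)\le12(e_1+e_2+e_3+\delta)$, where*
$$e_1=\mathbb E\,d(Q_{F|G},\mathcal C_1),\quad e_2=\mathbb E\,d(Q_{G|F},\mathcal C_2),\quad e_3=Q\Big\{\frac{Q(F,G)}{Q(F)Q(G)}>e^u\Big\}.$$

*Proof.* Let $\Phi$ consist of the constant functions $\pm1$ on $\mathcal G$ and the functions $\operatorname{sgn}(c-c')$ for distinct $c,c'\in\mathcal C_2$. Then $\Phi=-\Phi$ and $\log|\Phi|\le2e^{\chi(\mathcal C_2)}$. Define the seminorm
$$|\mu|_*=\sum_f\max_{\phi\in\Phi}\sum_g\mu(f,g)\phi(g)\le\|\mu\|.$$

Let $\mathcal H$ be the compact set of laws of the form $r(f)c_f(g)$ with all $c_f\in\mathcal C_2$. We claim that
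$$\|L-L'\|\le3|L-L'|_*\qquad(L,L'\in\mathcal H).\tag{7}$$
Fix $f$, write the two rows as $rc$ and $r'c'$, and let $m$ be their contribution to the seminorm. The constant functions give $|r-r'|\le m$. The function $\operatorname{sgn}(c-c')$ gives $r\|c-c'\|\le m+|r-r'|\le2m$. So $\|rc-r'c'\|\le3m$, which proves (7).

Put $N=\lceil16\delta^{-2}e^{u+\chi(\mathcal C_2)}\rceil$. For each law of the form
$$\frac1N\sum_{l=1}^Nc_l(f)\mathbf 1\{g=g_l\},\qquad c_l\in\mathcal C_1,\ g_l\in\mathcal G,\tag{8}$$
choose a $|\cdot|_*$-nearest member of $\mathcal H$. These members form $\mathcal C$. Then $|\mathcal C|\le(|\mathcal C_1||\mathcal G|)^N$, which gives the size bound.

Given $Q$, let $\rho(f,g)=Q(f,g)/(Q(f)Q(g))$ and $\rho_0=\rho\mathbf 1\{\rho\le e^u\}$. Draw $G_1,\dots,G_N$ independently from $Q_G$ and set
$$\hat Q(f,g)=\frac1N\sum_lQ(f|G_l)\mathbf 1\{g=G_l\}.$$
Its mean is $Q$. The points where $\rho>e^u$ contribute at most $2e_3$ to $\mathbb E|\hat Q-Q|_*$.

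For the remaining points, use symmetrization and the standard bound
$$\mathbb E\max_{x\in T}\sum_l\sigma_lx_l\le\sqrt{2\log|T|}\,\max_{x\in T}\|x\|_2$$
for independent uniform signs $\sigma_l$. Since $\mathbb E\rho_0(f,G_l)^2\le e^u$, row $f$ contributes at most
$$Q(f)\,\frac2N\,\mathbb E\sqrt{2\log|\Phi|\sum_l\rho_0(f,G_l)^2}\le Q(f)\,\delta.$$
Thus $\mathbb E|\hat Q-Q|_*\le2e_3+\delta$.

Replacing each $Q(\cdot|G_l)$ by a nearest member of $\mathcal C_1$ costs at most $e_1$ in expectation. Hence some $\tilde Q$ of the form (8) has $|\tilde Q-Q|_*\le e_1+2e_3+\delta$. Also, some $L\in\mathcal H$ has $\|Q-L\|\le e_2$. The member $L^*$ chosen for $\tilde Q$ satisfies $|L-L^*|_*\le2|L-\tilde Q|_*$. By (7),
$$\|Q-L^*\|\le e_2+6(e_1+e_2+2e_3+\delta).\qquad∎$$

### Inputs dominated by a product law

Fix $V$ and $\varepsilon$ as in Theorem 4. Choose an integer $t\ge1$ with $t^{-1}\log|\mathcal A|\le\varepsilon$, and put
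$$\theta=\frac{\varepsilon}{|\mathcal A|+1},\qquad\kappa=\frac{6t}\theta.$$

For a law $\nu$ on $\mathcal A$, consider the stationary Markov chain
$$A^{(0)}\to Y^{(0)}\to A^{(1)}\to Y^{(1)}\to\cdots$$
that starts from $\nu$ and alternates $V$ with its Bayes reverse under $\nu$. Define
$$\gamma(\nu)=I(A^{(0)};A^{(t)}).$$
This function is continuous. Indeed, the probability of a path is continuous wherever all its denominators $\nu V(y^{(r)})$ are positive, and it is bounded by each of them. For a product law $\nu=\bigotimes_i\nu_i$, put $\gamma(\nu)=\sum_i\gamma(\nu_i)$.

**Lemma 8.** *If $(A,Y)$ has law $\nu(a)V(y|a)$, there is a finite-valued $K$ with $K-A-Y$, $I(K;Y)\ge\gamma(\nu)$ and $I(K;A|Y)\le\varepsilon$.*

*Proof.* Mutual information with $A^{(0)}$ is nonincreasing along the chain and starts at most at $\log|\mathcal A|$. So for some $r<t$ it drops by at most $\varepsilon$ between $A^{(r)}$ and $Y^{(r)}$. Take $(K,A,Y)=(A^{(0)},A^{(r)},Y^{(r)})$. ∎

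The next proof uses a power of a random walk to control its large eigenvalues, in the spirit of Arora, Barak and Steurer [14].

**Lemma 9.** *Let $m\le n$ and $v,w\ge0$. There is a family $\mathcal B$ on $\mathcal Y^m$ with*
$$\chi(\mathcal B)\le w+\kappa v+\varepsilon m+o(n)$$
*such that $d(\mu V^m,\mathcal B)\le1/n$ for every law $\mu$ satisfying $\mu\le e^v\nu$ for some product law $\nu$ with $\gamma(\nu)\le w$. The term $o(n)$ is uniform in $m,v,w$.*

*Proof.* First fix $\nu$ and work on its support. Run the chains above independently in the $m$ coordinates, and put
$$\rho(a,a')=\frac{\Pr(A^{(0)}=a,A^{(t)}=a')}{\nu(a)\nu(a')}.$$
Then $\log\rho(A^{(0)},A^{(t)})$ is a sum of independent information densities $\xi_i$. They satisfy $\mathbb E\xi_i=\gamma(\nu_i)$, $\mathbb Ee^{\xi_i}\le|\mathcal A|$ and $\mathbb Ee^{-\xi_i}\le1$. The inequality $e^{\theta x}\le1+\theta x+\theta^2e^{|x|}$ gives $\mathbb Ee^{\theta\xi_i}\le e^{\theta(\gamma(\nu_i)+\varepsilon)}$.

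Set
$$z=\frac{2t(v+\log n)+\log3}{\theta},\qquad\Lambda=e^{w+\varepsilon m+z},\qquad N=\lceil\Lambda e^{2\theta z}\rceil.$$
By Markov's inequality, $\Pr(\rho>\Lambda)\le e^{-\theta z}$.

Let $\rho_0=\rho\mathbf 1\{\rho\le\Lambda\}$. Each function $\rho_0(a,\cdot)$ has squared norm at most $\Lambda$ in $L_2(\nu)$. By sampling independently from $\mu$, we can assign to each $\mu\le e^v\nu$ a list $a_1,\dots,a_N\in\mathcal A^m$ with
$$\Big\|\sum_a\mu(a)\rho_0(a,\cdot)-\frac1N\sum_l\rho_0(a_l,\cdot)\Big\|_{L_2(\nu)}\le\sqrt{\Lambda/N}\le e^{-\theta z}.$$

Suppose $\mu$ and $\mu'$ have the same list. Put $\psi=(\mu-\mu')/\nu$, so that $|\psi|\le e^v$. Define $T:L_2(\nu)\to L_2(\nu V^m)$ by $T\psi(y)=\mathbb E[\psi(A^{(0)})|Y^{(0)}=y]$. The positive semidefinite operator $G=T^*T$ is the transition operator from $A^{(0)}$ to $A^{(1)}$, so $G^t$ has kernel $\rho$ with respect to $\nu$. Splitting this kernel into $\rho_0$ and $\rho-\rho_0$ gives
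$$\langle\psi,G^t\psi\rangle\le2e^{v-\theta z}+e^{2v-\theta z}\le3e^{2v-\theta z}.$$
By Cauchy–Schwarz, and then Hölder's inequality in an eigenbasis of $G$,
$$\|\mu V^m-\mu'V^m\|^2\le\langle\psi,G\psi\rangle\le\langle\psi,\psi\rangle^{1-1/t}\langle\psi,G^t\psi\rangle^{1/t}\le e^{2v}(3e^{-\theta z})^{1/t}=n^{-2}.$$
Keep one output law for each list that occurs. There are at most $|\mathcal A|^{mN}$ lists, so this family has
$$\chi\le w+\varepsilon m+3z+O(\log n)=w+\varepsilon m+\kappa v+O(\log n).$$

To let $\nu$ vary, replace each $\nu_i$ by the law $\tilde\nu_i(a)\propto\lceil n\nu_i(a)\rceil$. Then $\nu\le e^{|\mathcal A|}\tilde\nu$, and uniform continuity gives $\gamma(\tilde\nu)\le w+o(n)$. There are at most $(n+1)^{|\mathcal A|n}$ rounded products. Apply the construction to each, with the enlarged $v$ and $w$, and use Lemma 6(a). ∎

### Choosing the blocks

The following is a variant of the pinning, or correlation rounding, argument of [15, 16].

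**Lemma 10.** *Let $q\ge2$ be an integer and $P$ a law on $\mathcal A^n$. There are a set $F\subseteq[n]$, a value $a_F$, and a partition of $[n]$ into $k\le q^q$ possibly empty blocks $E_j$ such that*
$$\log\frac1{P(a_F)}+\sum_{j=1}^k\Big[\sum_{i\in E_j}H(A_i|Y_{E_j^c})-H(A_{E_j}|Y_{E_j^c})\Big]\le\frac{4n\log|\mathcal A|}q,\tag{9}$$
*where the entropies are conditional on $A_F=a_F$.*

*Proof.* Fix $i$. For each other coordinate independently, reveal its input with probability $\alpha$, nothing with probability $\beta$, and its output otherwise. Let $h_i(\alpha,\beta)$ be the expected conditional entropy of $A_i$. Revealing an input is equivalent to revealing both that input and its output. Hence $h_i$ is nonincreasing in $\alpha$ and nondecreasing in $\beta$.

Define $\alpha_0=0$, $\beta_l=(1-\alpha_l)q^{-l-1}$ and $\alpha_{l+1}=\alpha_l+\beta_l$. Then $\alpha_l\le2/q$ and $\beta_{l+1}\le\beta_l/q$.

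Fix $l\in\{0,\dots,q-1\}$. Make three independent choices for each coordinate $i$: put it in $F$ with probability $\alpha_l$, assign it uniformly to one of $q^{l+1}$ blocks, and give it a uniform time $\tau_i\in[0,1]$.

Average the brackets in (9) over $a_F$, and expand them by the chain rule in time order. Coordinates in $F$ contribute zero. Given $i\notin F$ and $\tau_i=\tau$, the expected contribution of $i$ is
$$h_i(\alpha_l,\beta_l)-h_i(\alpha_l+\tau\beta_l,(1-\tau)\beta_l).$$
This lies in $[0,\log|\mathcal A|]$. For $\tau\le1-1/q$ it is at most $h_i(\alpha_l,\beta_l)-h_i(\alpha_{l+1},\beta_{l+1})$.

These last differences telescope in $l$. After averaging over $l$, the expected sum of the brackets is therefore at most $2n\log|\mathcal A|/q$. The expected first term of (9) is at most $\mathbb E|F|\log|\mathcal A|\le2n\log|\mathcal A|/q$. Some choice thus satisfies (9). ∎

## 4. Proof of Theorem 4

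Choose an integer $q\ge2$ such that $\eta=4q^{-1}\log|\mathcal A|$ satisfies $(\kappa+1)\eta\le\varepsilon/4$. All asymptotic terms below depend only on $V,R,\varepsilon$, and $n$ is large.

**Claim.** *There is a family $\mathcal C^*$ with $\chi(\mathcal C^*)\le n(R+3\varepsilon)$ and the following property. If $P$ satisfies (4) and $P(B_0)\ge\varepsilon/4$, then some $B\subseteq B_0$ has*
$$P(B)\ge e^{-\varepsilon n},\qquad d(P(\cdot|B)V^n,\mathcal C^*)=O(1/n).$$

The claim implies the theorem. Starting from $\mathcal A^n$, remove such sets $B$ until the remaining mass is below $\varepsilon/4$. At most $e^{\varepsilon n}$ sets are removed. So $PV^n$ is within $\varepsilon/2+O(1/n)$ of a mixture of at most $e^{\varepsilon n}+1$ members of $\mathcal C^*$. Now apply Lemma 6(b) with $\delta=1/n$.

We prove the claim in four steps.

### Step 1: bounding the average cost

Apply Lemma 10 to $P(\cdot|B_0)$. Put $B_1=B_0\cap\{A_F=a_F\}$ and $P_1=P(\cdot|B_1)$. All terms in (9) are nonnegative, so $P(B_1)\ge(\varepsilon/4)e^{-\eta n}$. By (4), $\Gamma_\varepsilon(P_1)\le nR$.

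Let $p$ be the joint law of $(A^n,Y^n)$ under $P_1$. Bold letters denote blocks: $\mathbf A_j=A_{E_j}$, $\mathbf Y_j=Y_{E_j}$, $\mathbf Y_{-j}=Y_{E_j^c}$, and $\mathbf Y_{>j}=(\mathbf Y_{j+1},\dots,\mathbf Y_k)$. Let
$$\nu_j(\mathbf a_j|\mathbf y_{-j})=\prod_{i\in E_j}p(a_i|\mathbf y_{-j}).$$
On the support of $p$, define
$$u_j=\log\frac{p(\mathbf y_j|\mathbf y_{-j})}{p(\mathbf y_j|\mathbf y_{>j})},\qquad v_j=\log\frac{p(\mathbf a_j|\mathbf y_{-j})}{\nu_j(\mathbf a_j|\mathbf y_{-j})},\qquad w_j=\gamma(\nu_j(\cdot|\mathbf y_{-j})).$$

By (9), $\sum_j\mathbb Ev_j\le\eta n$. Data processing for divergence gives
$$\sum_{i\in E_j}H(Y_i|\mathbf Y_{-j})-H(\mathbf Y_j|\mathbf Y_{-j})\le\mathbb Ev_j.$$
Consequently,
$$\sum_j\mathbb Eu_j=H(Y^n)-\sum_jH(\mathbf Y_j|\mathbf Y_{-j})\le H(Y^n)-\sum_j\sum_{i\in E_j}H(Y_i|\mathbf Y_{-j})+\eta n.\tag{10}$$

For $i\in E_j$, apply Lemma 8 conditionally on each value of $\mathbf Y_{-j}$. This generates a variable $K_i$ from $(A_i,\mathbf Y_{-j})$. It is $\varepsilon$-admissible because
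$$I(K_i;A_i|Y^n)=H(K_i|Y^n)-H(K_i|A_i,\mathbf Y_{-j})\le I(K_i;A_i|Y_i,\mathbf Y_{-j})\le\varepsilon.$$
Moreover,
$$\mathbb Ew_j\le\sum_{i\in E_j}I(K_i;Y_i|\mathbf Y_{-j})\le\sum_{i\in E_j}\big[H(Y_i|\mathbf Y_{-j})-H(Y_i|Y_{-i},K_i)\big].\tag{11}$$
Combining (10) and (11) with the bound on $\sum_j\mathbb Ev_j$ gives
$$\mathbb E\sum_j(u_j+w_j+\kappa v_j)\le\Gamma_\varepsilon(P_1)+(\kappa+1)\eta n\le n(R+\varepsilon/4).$$

Since $\mathbb Ee^{-u_j}\le1$ and $\mathbb Ee^{-v_j}\le1$, the negative parts of $u_j$ and $v_j$ have mean at most one. Round each of $u_j,v_j,w_j$ up to a nonnegative integer. The mean of the rounded sum is at most $n(R+\varepsilon/2)$. By Markov's inequality, the rounded sum is at most $n(R+\varepsilon)$ with probability at least $\varepsilon/(2R+2\varepsilon)$.

Only polynomially many integer tuples meet this bound. So there are nonnegative integers $\bar u_j,\bar v_j,\bar w_j$ with
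$$\sum_j(\bar u_j+\bar w_j+\kappa\bar v_j)\le n(R+\varepsilon)\tag{12}$$
such that the event
$$\Omega_0=\{u_j\le\bar u_j,\ v_j\le\bar v_j,\ w_j\le\bar w_j\text{ for all }j\}$$
has probability at least $3n^{-b}$, where $b=3q^q+1$.

### Step 2: making the bounds hold with high probability

We may condition only on inputs, since the channel must remain $V^n$. We therefore use the blowing-up method of Ahlswede, Gács and Körner [17].

Put $r=n^{2/3}$ and $s=n^{3/4}$. Let $\ell$ be the size of a Hamming ball of radius $r$ in $\mathcal Y^n$, so $\log\ell=o(s)$. Consider the marginals
$$p(y),\quad p(\mathbf y_{-j}),\quad p(\mathbf y_{\ge j}),\quad p(\mathbf y_{>j}),\quad p(\mathbf a_j,\mathbf y_{-j})\qquad(1\le j\le k)\tag{13}$$
as functions of $(a,y)\in\mathcal A^n\times\mathcal Y^n$. Call a point $(a,y)$ in the support of $p$ *regular* if $g(a,y')\le e^sg(a,y)$ for every function $g$ in (13) and every $y'$ within distance $r$ of $y$.

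For a given marginal, an atom that violates this condition has less than $e^{-s}$ times the total mass of its neighbours within distance $r$. Each atom is a neighbour of at most $\ell$ atoms. Hence the irregular points have probability at most $5k\ell e^{-s}$, which is smaller than every inverse power of $n$.

Let $\Omega$ be the set of regular points of $\Omega_0$, so that $p(\Omega)\ge2n^{-b}$. Define
$$\Omega_a=\{y:(a,y)\in\Omega\},\qquad B=\{a:V^n(\Omega_a|a)\ge n^{-b}\}.$$
Then $B\subseteq B_1$ and $P_1(B)\ge n^{-b}$, so $P(B)\ge e^{-\varepsilon n}$. Let $\tilde p$ be $p$ conditioned on $A^n\in B$, and note that $\tilde p\le n^bp$.

With $\tilde p$-probability at least $1-1/n$, the point $(a,y)$ has all three of the following properties.

1. **Some $y'\in\Omega_a$ is within distance $r$ of $y$.** Given $a\in B$, the distance from $Y^n$ to $\Omega_a$ is a 1-Lipschitz function of independent variables. It vanishes with probability at least $n^{-b}$. By McDiarmid's inequality, its mean is $O(\sqrt{n\log n})$, and it exceeds $r$ with probability at most $e^{-n^{1/3}}$.

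2. **The point $(a,y)$ is regular.** This follows from $\tilde p\le n^bp$.

3. **Each marginal in (13) agrees at $(a,y)$ with the corresponding marginal of $\tilde p$ within a factor $e^s$.** One direction follows from $\tilde p\le n^bp$. The other fails with probability at most $e^{-s}$ per marginal.

At such a point, both $(a,y)$ and $(a,y')$ are regular. So each of these marginals of $\tilde p$ at $(a,y)$ is within a factor $e^{2s}$ of the corresponding marginal of $p$ at $(a,y')$.

Let $\mathcal L_j(\mathbf y_{-j})$ be the list of product laws $\nu_j(\cdot|\mathbf y'_{-j})$ for which $p(\mathbf y'_{-j})>0$, the distance from $\mathbf y'_{-j}$ to $\mathbf y_{-j}$ is at most $r$, and $\gamma\le\bar w_j$. It has at most $\ell$ members. Since $(a,y')\in\Omega_0$, with $\tilde p$-probability at least $1-1/n$ we have, for every $j$,
$$\log\frac{\tilde p(\mathbf y_j|\mathbf y_{-j})}{\tilde p(\mathbf y_j|\mathbf y_{>j})}\le\bar u_j+8s\tag{14}$$
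and
$$\tilde p(\mathbf a_j|\mathbf y_{-j})\le e^{\bar v_j+4s}\nu(\mathbf a_j)\quad\text{for some }\nu\in\mathcal L_j(\mathbf y_{-j}).\tag{15}$$

### Step 3: covering one block

Fix $j$ and $\mathbf y_{-j}$, and let $\mu$ be the conditional law of $\mathbf A_j$ under $\tilde p$. The conditional law of $\mathbf Y_j$ is then $\mu V^{|E_j|}$.

Partition the points satisfying (15) into at most $\ell$ cells by choosing one witness $\nu$ for each. Discard the points that fail (15) and the cells of $\mu$-mass less than $1/(n\ell)$. Averaged over $\mathbf y_{-j}$, the discarded mass is at most $2/n$.

On each remaining cell, the normalized restriction of $\mu$ is at most $n\ell e^{\bar v_j+4s}\nu$, where $\gamma(\nu)\le\bar w_j$. Apply Lemma 9 with $v=\bar v_j+4s+\log(n\ell)$ and $w=\bar w_j$. Then apply Lemma 6(b) with $\ell+1$ components and $\delta=1/n$, using the extra component for the discarded mass.

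This gives a family $\mathcal B_j$, depending only on $(E_j,\bar v_j,\bar w_j)$, such that
$$\chi(\mathcal B_j)\le\bar w_j+\kappa\bar v_j+\varepsilon|E_j|+o(n),\qquad\mathbb E_{\tilde p}\,d(\tilde p_{\mathbf Y_j|\mathbf Y_{-j}},\mathcal B_j)\le6/n.\tag{16}$$

### Step 4: gluing the blocks

Let $\mathcal C_1=\mathcal B_1$. For $j\ge2$, obtain $\mathcal C_j$ from $\mathcal C_{j-1}$ and $\mathcal B_j$ by Lemma 7, with $u=\bar u_j+8s$ and $\delta=1/n$. Put
$$\delta_j=\mathbb E_{\tilde p}\,d(\tilde p_{\mathbf Y_{\le j}|\mathbf Y_{>j}},\mathcal C_j).$$
Apply Lemma 7 to the pair $(\mathbf Y_{<j},\mathbf Y_j)$, conditionally on $\mathbf Y_{>j}$, and average. By (14) and (16),
$$\delta_1\le6/n,\qquad\delta_j\le12(\delta_{j-1}+8/n).$$
Since $k\le q^q$ is bounded, $d(P(\cdot|B)V^n,\mathcal C_k)=\delta_k=O(1/n)$. By (12) and (16),
$$\chi(\mathcal C_k)\le\sum_j(\bar u_j+\bar w_j+\kappa\bar v_j)+\varepsilon n+o(n)\le n(R+2\varepsilon)+o(n).$$

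The family $\mathcal C_k$ depends on $P$ and $B_0$ only through the partition and the integers in (12). There are $e^{O(n)}$ such choices. By Lemma 6(a), the union $\mathcal C^*$ of the corresponding families has $\chi(\mathcal C^*)\le n(R+3\varepsilon)$. This proves the claim and Theorem 4. ∎

## 5. Achievability

This part is due to Ahlswede and Zhang [4]. We present it using the block Markov scheme of [5] and the hashing construction of [2].

Fix a law satisfying (1). We may assume that the inequality is strict. To arrange this, with probability $\tau$ use a capacity-achieving input and set $U$ to a new symbol. The left side of (1) is multiplied by $1-\tau$, while the right side becomes at least $(1-\tau)I(U,X;Y)+\tau C$. We let $\tau\to0$ at the end.

Strict inequality in (1) is equivalent to $I(U;Z|X,Y)<I(X;Y)$. For small $\delta>0$, put $R_1=I(U;Z|X,Y)+\delta$. Put $R_0=I(X;Y)-R_1-\delta$ in the randomized case and $R_0=0$ in the deterministic case. We use two standard coding results [10], as $m\to\infty$.

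- **Channel coding.** There is a code $x^m(w,l)$, with $w\le\lceil e^{mR_0}\rceil$ and $l\le\lceil e^{mR_1}\rceil$, whose maximal error tends to zero. Its codewords have a common type tending to $p(x)$.

- **Wyner–Ziv coding.** When a codeword $x^m$ is sent, the sender can compute from $Z^m$ a sequence $u^m$ and an index $l\le\lceil e^{mR_1}\rceil$. With probability $1-o(1)$, the triple $(u^m,x^m,Z^m)$ is jointly typical and $u^m$ can be recovered from $(x^m,l,Y^m)$.

For a small enough typicality tolerance, each fixed $u^m$ is jointly typical with $(x^m,Z^m)$ with probability at most $e^{-m(I(U;Z|X)-\delta)}$. These statements are uniform over the codewords, which are permutations of one another.

Fix $b$. In block $j\le b$, send $x^m(w_j,l_{j-1})$, where $w_j$ is fresh and uniform and $l_0=1$, and then compute $(u_j^m,l_j)$. In block $b+1$, send $x^m(1,l_b)$. The receiver recovers the key $\Xi=(w_j,u_j^m)_{j\le b}$ with probability $1-o(1)$. Conditioning successively on the blocks gives
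$$\pi_\xi:=\Pr(\Xi=\xi,\text{ all $b$ triples are typical})\le\pi:=e^{-bm(R_0+I(U;Z|X)-\delta)}.$$

For each message $i$, choose an independent uniformly random map $\phi_i$ from keys to $[m]$. Since $\sum_\xi\pi_\xi^2\le\pi$, Hoeffding's inequality gives, for $i\ne i'$,
$$\Pr\Big(\sum_\xi\pi_\xi\mathbf 1\{\phi_i(\xi)=\phi_{i'}(\xi)\}>\frac2m\Big)\le e^{-2/(m^2\pi)}.$$
So there are $M=\lfloor e^{1/(m^2\pi)}\rfloor$ maps for which all these sums are at most $2/m$.

To send message $i$, transmit the tag $\phi_i(\Xi)$ in one more block. The test for $i'$ compares the decoded tag with the value of $\phi_{i'}$ at the decoded key. Both error probabilities tend to zero, and we achieve the rate
$$\frac b{b+2}\big(R_0+I(U;Z|X)-\delta\big)$$
whenever it is positive. Rate zero is achieved by an ordinary channel code, and other blocklengths are handled by padding.

In the randomized case, $R_0+I(U;Z|X)=I(U,X;Y)-2\delta$. Letting $b\to\infty$ and $\delta,\tau\to0$ gives $C_r$ and $C_d$. This completes the proof of Theorem 1. ∎

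## 6. Proofs of the corollaries

**Corollary 2.** The strictly causal model is the case $Z=S$. A causal sender can decide, before seeing $S_i$, which input to use for each possible value of $S_i$. This amounts to choosing a possibly random map $\sigma_i$ from the past. Conversely, any strategy for choosing these maps is a causal strategy. The two models therefore have the same sets of output laws, in both the randomized and the deterministic case. ∎

**Corollary 3.** Let $W_0$ be the given channel. For achievability, apply Theorem 1 to $W((y,t),s|x)=W_0(y|x)p(s,t)$, with $X$ capacity-achieving and $U$ generated from $S$ alone.

For the converse, add an input symbol $\star$ to $W_0$. It gives the receiver $T$ and the sender $S$, while the other inputs give constant feedback. Each encoder is then a strategy of length $2n$ whose first $n$ inputs are $\star$.

Apply Lemma 5 at length $2n$. Let $J$ be uniform on the first $n$ coordinates and put $U=(J,U_J)$. Then $U-S_J-T_J$, the conditional law of $T_J$ given $S_J$ is $p(t|s)$, and
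$$I(J;S_J)+D(P'_{S_J}\|p_S)\le2\varepsilon,\qquad I(U;S_J|T_J)\le C+6\varepsilon.$$
The bracket in (3) is at most $n(I(U;T_J)+C)$. For deterministic encoders it is also at most $nH(S_J)$.

Apply Theorem 4 and let $\varepsilon\to0$, as in Section 2. The randomized rate is at most $C+\max I(U;T)$. The deterministic rate is at most $\max\min\{C+I(U;T),H(S)\}$. The erasure interpolation from Section 2, with $f(\tau)=I(U_\tau;S)$ and $g(\tau)=C+I(U_\tau;T)$, bounds the latter by $\max I(U;S)$. ∎
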